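\docum​entclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,a4wide}

\newtheorem{neu}{}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Thm}[neu]{Theorem}
\newtheorem{Prop}[neu]{Proposition}
\newtheorem{Lemma}[neu]{Lemma}
\theoremstyle{definition}
\newtheorem{Rmk}[neu]{Remark}
\newtheorem{Def}[neu]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\p}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\begin{document}
\title{Multiplicity of inscribed cyclic quadrilaterals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Every Jordan curve of class $C^1$ is shown to inscribe at least two similar copies of each cyclic quadrilateral other than the square. No genericity is assumed.
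\end{abstract}
\maketitle

\section{Introduction}

Let $\gamma:\R/\Z\to\C$ be a Jordan curve of class $C^1$, that is, an injective $C^1$-map with nowhere vanishing derivative. We orient $\gamma$ counterclockwise and use the same letter for its image. A cyclic quadrilateral is a quadruple $Q=(q_1,q_2,q_3,q_4)$ of distinct points on a circle, listed counterclockwise.

\begin{Def}\mbox{}
\begin{enumerate}
\item An inscription of $Q$ in $\gamma$ is a pair $(a,b)\in\C\times\C^*$ such that $a+bq_j\in\gamma$ for $j=1,\ldots,4$. The set of inscriptions is $\I(\gamma)$.
\item The subset $\{a+bq_1,\ldots,a+bq_4\}$ of $\gamma$ is then called an inscribed copy of $Q$.
\end{enumerate}
\end{Def}

\begin{Theorem}\label{thm:main}
Let $\gamma$ be a Jordan curve of class $C^1$ and let $Q$ be a cyclic quadrilateral which is not a square. Then
\begin{equation}
\nu(\gamma,Q):=\#\{\text{inscribed copies of $Q$ in $\gamma$}\}\geq2\;.
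\end{equation}
\end{Theorem}

\begin{Rmk}
The subject goes back to Toeplitz' square peg problem, which is surveyed in \cite{Mat}. Cyclic quadrilaterals were considered by Makeev \cite{Mak} and, for convex curves, by Akopyan and Avvakumov \cite{AA}. Greene and Lobb proved $\nu\geq1$ for all smooth curves, first for rectangles \cite{GL1} and then in general \cite{GL2}. Asano and Ike \cite{AI} proved $\nu\geq1$ for rectangles in rectifiable curves.

A second copy was found by Gao \cite{Gao} for generic smooth curves. That argument depends on the transversality of two Lagrangian tori. It leaves the case of an arbitrary curve open, because the two copies might merge in a limit. To our knowledge no bound beyond $\nu\geq1$ was available for all smooth curves.
\end{Rmk}

\begin{Rmk}
The rectangles inscribed in a non-circular ellipse have vertices $(\pm x,\pm y)$ with respect to its axes. Hence such an ellipse has $\nu=2$ for each non-square rectangle and $\nu=1$ for the square. So the constant in Theorem \ref{thm:main} cannot be raised, and the square must be excluded. The round circle shows that $Q$ has to be cyclic. We claim nothing for curves which are merely continuous.
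\end{Rmk}

\begin{Rmk}
We count only copies with the orientation of $Q$. If $Q$ has no axis of symmetry, then Theorem \ref{thm:main} applied to $Q$ and to its mirror image yields four different subsets of $\gamma$ similar to $Q$.
\end{Rmk}

\begin{Rmk}
The Lagrangian tori below are those of \cite{GL2}. For rectangles, Greene and Lobb \cite{GL3} built a Floer homology from the strips which avoid degenerate quadrilaterals, and we impose the same condition. The other main ingredient is the method of cup-length estimates of Floer \cite{Flo} and Hofer \cite{Hof}, here for a circle. We use it in the form of Schwarz \cite{Sch} and Albers--Momin \cite{AM}: a deformation is switched on over a long interval and a constraint is placed in the middle.

For general $Q$ the tori are neither monotone nor Hamiltonian isotopic, and the energy is not small. Compactness comes from a minimum principle, Proposition \ref{prop:min}. The proof does not use the existence theorems quoted above.
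\end{Rmk}

\section{Inscriptions and the action functional}

We fix $Q$. After a similarity its diagonals meet at $0$ and
\[
q_1=\alpha_1,\quad q_2=\alpha_2e^{i\phi},\quad q_3=-\alpha_3,\quad q_4=-\alpha_4e^{i\phi},\qquad \alpha_j>0,\quad 0<\phi<\pi\;.
\]
The intersecting chords theorem gives $\alpha_1\alpha_3=\alpha_2\alpha_4$, and we scale this number to $1$. With indices modulo $4$ we put
\[
z_j:=a+bq_j,\qquad m_j:=\frac{\alpha_{j+2}}{\alpha_j+\alpha_{j+2}}\;.
\]
Then $m_1+m_3=m_2+m_4=1$ and
\[
m_1|z_1|^2+m_3|z_3|^2=|a|^2+|b|^2=m_2|z_2|^2+m_4|z_4|^2\;.
\]
Thus the radial primitives $\lambda_0$ on $\C$ and $\lambda$ on $\C^2$ of the standard symplectic forms satisfy
\begin{equation}\label{eqn:lambda}
\lambda=m_1z_1^*\lambda_0+m_3z_3^*\lambda_0=m_2z_2^*\lambda_0+m_4z_4^*\lambda_0\;.
\end{equation}
In particular the tori
\[
L_0(\gamma):=\{z_1,z_3\in\gamma\},\qquad L_1(\gamma):=\{z_2,z_4\in\gamma\}
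\]
are Lagrangian for $\omega=d\lambda$, and
\begin{equation}\label{eqn:intersection}
L_0(\gamma)\cap L_1(\gamma)=(\gamma\times\{0\})\sqcup\I(\gamma)\;.
\end{equation}

We shall need Hopf's secant angle \cite{Hop}. Regard $\gamma$ as a periodic map on $\R$ and let $\Omega:=\{(x,y)\mid 0\leq y-x\leq1\}$. The function
\[
\frac{\gamma(x)-\gamma(y)}{\sin\pi(y-x)}
\]
extends continuously and without zeros to $\Omega$, with boundary values $\mp\gamma'(x)/\pi$. Let $\Theta:\Omega\to\R$ be a continuous branch of its argument. It depends continuously on $\gamma$ in the $C^1$-topology, and it is smooth for smooth families of smooth curves.

\begin{Lemma}\label{lem:Theta}
If $d,d'\in\Z$ and both $(x,y)$ and $(x+d,y+d')$ lie in $\Omega$, then
\begin{equation}\label{eqn:Theta}
\Theta(x+d,y+d')=\Theta(x,y)+\pi(d+d')\;.
\end{equation}
Moreover, $\Theta(y,x+1)=\Theta(x,y)+\pi$.
\end{Lemma}

\begin{proof}
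The continuous function $\Theta(y,x+1)-\Theta(x,y)$ takes values in $\pi+2\pi\Z$. It is therefore constant and invariant under isotopies of $\gamma$. For $\gamma(x)=e^{2\pi ix}$ we have $\Theta=\pi(x+y)-\pi/2$, so the constant is $\pi$. Applying this identity twice gives $\Theta(x+1,y+1)=\Theta(x,y)+2\pi$. Taking $y=x$ gives $\Theta(x,x+1)=\Theta(x,x)+\pi$. These two relations cover all cases of \eqref{eqn:Theta}.
\end{proof}

On the universal cover of $\C\times\C^*$ we write $b=e^\beta$. Note that $z_1-z_3$ is a positive multiple of $b$ and $z_2-z_4$ is a positive multiple of $e^{i\phi}b$. By Lemma \ref{lem:Theta}, a point of the cover lying over $L_0(\gamma)$ has unique coordinates $(x_1,x_3)$ in the interior of $\Omega$ with
\begin{equation}\label{eqn:coord0}
z_1=\gamma(x_1),\qquad z_3=\gamma(x_3),\qquad \Im\beta=\Theta(x_1,x_3)\;.
\end{equation}
Likewise, a point over $L_1(\gamma)$ has unique coordinates $(x_2,x_4)$ with
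\begin{equation}\label{eqn:coord1}
z_2=\gamma(x_2),\qquad z_4=\gamma(x_4),\qquad \Im\beta=\Theta(x_2,x_4)-\phi\;.
\end{equation}
Let $F(x):=\int_0^x\gamma^*\lambda_0$. By \eqref{eqn:lambda} the functions
\[
f_0:=m_1F(x_1)+m_3F(x_3),\qquad f_1:=m_2F(x_2)+m_4F(x_4)
\]
are primitives of $\lambda$ on the preimages of $L_0(\gamma)$ and $L_1(\gamma)$. The deck transformation $\beta\mapsto\beta+2\pi i$ adds the area enclosed by $\gamma$ to both of them.

\begin{Def}
The action of a path $v:[0,1]\to\C\times\C^*$ from $L_0(\gamma)$ to $L_1(\gamma)$ is
\[
\A_\gamma(v):=\int_0^1v^*\lambda+f_0(\tilde v(0))-f_1(\tilde v(1))\;,
\]
where $\tilde v$ is any lift of $v$. Inscriptions are regarded as constant paths.
\end{Def}

\begin{Lemma}\label{lem:same}
If $Q$ is not a square, then two inscriptions which define the same inscribed copy have the same action.
\end{Lemma}

\begin{proof}
The two inscriptions differ by a rotation of the circumcircle which preserves the vertex set of $Q$. Such rotations act freely on the four vertices. So either the inscriptions agree, or $Q$ is a rectangle and they are $(a,b)$ and $(a,-b)$.

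In the second case all $m_j$ equal $\frac12$. By Lemma \ref{lem:Theta}, adding $i\pi$ to $\beta$ replaces $(x_j,x_{j+2})$ by $(x_{j+2},x_j+1)$ for $j=1,2$. This adds half the enclosed area to both $f_0$ and $f_1$.
\end{proof}

\begin{Lemma}\label{lem:limit}
Let $\gamma^k\to\gamma$ in $C^1$ and $p_k\in\I(\gamma^k)$. Then a subsequence of $(p_k)$ converges to some $p\in\I(\gamma)$, and along it $\A_{\gamma^k}(p_k)\to\A_\gamma(p)$. In particular $\I(\gamma)$ is compact.
\end{Lemma}

\begin{proof}
Lift $p_k$ so that $\Im\beta\in[0,2\pi]$. The coordinates $x_1,\ldots,x_4$ are then bounded, and we may assume that they converge. Their limits satisfy $\Theta(x_2,x_4)-\Theta(x_1,x_3)=\phi$. If $b$ tended to $0$, the four limits would be congruent modulo $\Z$, and \eqref{eqn:Theta} would give $\phi\in\pi\Z$. Hence the limit is an inscription. The actions converge because the functions $F$ do.
\end{proof}

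From here to the end of Section \ref{sec:ev} the curve $\gamma$ is smooth. After a similarity it encloses the point $0$ and the area $\pi$. We choose a smooth isotopy $\gamma_\sigma$, $\sigma\in[0,1]$, of curves with these two properties, such that $\gamma_0(x)=e^{2\pi ix}$ and $\gamma_1=\gamma$. To obtain it, extend $\gamma$ to an embedding of the disc fixing $0$, deform this embedding to its derivative at $0$ and then to the identity, and rescale. The functions $\Theta$ and $F$ now depend smoothly on $\sigma$.

\begin{Def}
Let $S:=\{s+it\mid s\in\R,\ 0\leq t\leq1\}$ and let $\sigma:\R\to[0,1]$ be smooth. A $\sigma$-strip is a bounded holomorphic map $u=(a,b):S\to\C\times\C^*$, smooth up to the boundary, with
\[
u(s)\in L_0(\gamma_{\sigma(s)}),\qquad u(s+i)\in L_1(\gamma_{\sigma(s)})
\]
and finite energy $E(u):=\int_S u^*\omega=\int_S|\p_su|^2$. For constant $\sigma$ we speak of a strip for $\gamma_\sigma$. We write $u_s$ for the path $t\mapsto u(s+it)$.
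\end{Def}

\begin{Lemma}\label{lem:energy}
There is a constant $C$ such that for all $\sigma$-strips $u$ and all $s_-<s_+$
\begin{equation}\label{eqn:energy}
\Big|\int_{[s_-,s_+]\times[0,1]}u^*\omega-\A_{\gamma_{\sigma(s_+)}}(u_{s_+})+\A_{\gamma_{\sigma(s_-)}}(u_{s_-})\Big|\leq C\int_{s_-}^{s_+}|\sigma'|\,ds\;.
\end{equation}
If $\sigma$ is constant and $\inf|b|>0$, then there are $p^\pm\in\I(\gamma_\sigma)$ such that $u_s\to p^\pm$ along suitable sequences $s\to\pm\infty$, and
\begin{equation}\label{eqn:energy2}
E(u)=\A_{\gamma_\sigma}(p^+)-\A_{\gamma_\sigma}(p^-)\;.
\end{equation}
\end{Lemma}

\begin{proof}
The pull-back of $\lambda_0$ under $(\sigma,x)\mapsto\gamma_\sigma(x)$ has the form $dF-K\,d\sigma$. Since $F(\sigma,x+1)-F(\sigma,x)=\pi$ does not depend on $\sigma$, the function $K$ is periodic in $x$, hence bounded. Lift $u$ to the cover. Stokes' theorem and \eqref{eqn:lambda} give \eqref{eqn:energy} with $C=2\max|K|$.

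Since the energy is finite, the length of $u_s$ tends to zero along some sequences $s\to\pm\infty$. For constant $\sigma$, subsequences converge to points of $L_0\cap L_1$. If $\inf|b|>0$ these are inscriptions, and \eqref{eqn:energy2} is the limit of \eqref{eqn:energy}.
\end{proof}

\begin{Lemma}\label{lem:round}
The set $\I_0:=\I(\gamma_0)$ is a circle, and $z_1$ maps it diffeomorphically onto $\gamma_0$. The tori $L_0(\gamma_0)$ and $L_1(\gamma_0)$ intersect cleanly along $\I_0$, and the action is constant on $\I_0$.
\end{Lemma}

\begin{proof}
An inscription in $\gamma_0$ is an orientation preserving similarity from the circumcircle of $Q$ onto the unit circle. This gives the first claim.

A vector tangent to both tori at a point of $\I_0$ corresponds to a vector field $z\mapsto\xi+\eta z$ which is tangent to the unit circle at four points. So $\Re(\xi\bar z+\eta)$ has four zeros on that circle. This forces $\xi=0$ and $\eta\in i\R$, and the intersection is clean. Finally, $d(f_0-f_1)=\lambda-\lambda=0$ along $\I_0$.
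\end{proof}

We use three standard facts about holomorphic curves. For the first two see \cite[Chapter 4]{MS} and \cite{IS}; a boundary condition depending on $s$ becomes a fixed totally real one on passing to the graph of the map. For the third see \cite{Poz,Schm}.
\begin{enumerate}
\item[(A1)] Let $D$ be $S$ or the closed upper half-plane. Let $v_k$ be holomorphic maps to $\C^2$, defined on domains exhausting $D$, with uniformly bounded image and energy. Assume that they satisfy the boundary conditions above for functions $\sigma_k$ which converge in $C^\infty_{loc}$. Then a subsequence converges in $C^\infty_{loc}(D\setminus Z)$ for a finite set $Z\subset\p D$. At each point of $Z$ a non-constant holomorphic disc with boundary on one of the tori bubbles off, and its area is at most the energy concentrating at that point.
\item[(A2)] A bounded holomorphic map of finite energy on a punctured half-disc, with boundary values in a properly embedded smooth totally real submanifold of maximal dimension, extends smoothly over the puncture.
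\item[(A3)] For small $\delta>0$ the following holds. A finite energy holomorphic half-strip with boundary on $L_0(\gamma_0)$ and $L_1(\gamma_0)$, all of whose slices $u_s$ are sufficiently $C^1$-close to points of the clean intersection $\I_0$, converges to a point of $\I_0$. Its derivatives are $O(e^{-2\delta|s|})$ with uniform constants. The Cauchy--Riemann operator on maps asymptotic to $\I_0$ is Fredholm in Sobolev spaces with weight $e^{\delta|s|}$.
\end{enumerate}
A holomorphic disc with boundary on $L_0(\gamma_\sigma)$ has area $\pi(m_1d_1+m_3d_3)$, where $d_j\geq0$ is the number of zeros of $z_j$. The corresponding formula holds for $L_1(\gamma_\sigma)$. So each bubble in (A1) has area at least $\hbar:=\pi\min_jm_j$.

\section{Moduli spaces}

Let $\chi:\R\to[0,1]$ be smooth and non-decreasing, with $\chi(s)=0$ for $s\leq0$ and $\chi(s)=1$ for $s\geq1$. For $R\geq0$ we put
\[
\sigma_R(s):=\chi(R+s)\chi(R-s)\;.
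\]
This family has the following properties.
\begin{enumerate}
\item $\sigma_0=0$, and $\sigma_R$ vanishes for $|s|\geq R$ and equals $1$ for $|s|\leq R-1$.
\item $\int|\sigma_R'|\,ds\leq2$.
\item Every sequence of translates of the functions $\sigma_R$ has a subsequence converging in $C^\infty_{loc}$, and the limit is constant near $-\infty$ and near $+\infty$.
\end{enumerate}
Our moduli spaces are
\begin{align*}
\M(R)&:=\{u\mid u\text{ is a $\sigma_R$-strip converging to points of $\I_0$ as }s\to\pm\infty\}\;,\\
\M[0,R]&:=\bigcup_{0\leq r\leq R}\{r\}\times\M(r)\;.
\end{align*}

\begin{Lemma}\label{lem:bounds}
The images and energies of the elements of $\M(R)$ are bounded independently of $R$. The space $\M(0)$ consists of the constant maps to $\I_0$.
\end{Lemma}

\begin{proof}
The images are bounded by the maximum principle. The action is constant on $\I_0$, so \eqref{eqn:energy} gives $E(u)\leq2C$ in general and $E(u)=0$ for $R=0$.
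\end{proof}

The next proposition is the main step. It says that the quadrilaterals $a+bQ$ along a strip cannot become small.

\begin{Prop}\label{prop:min}
There is $c>0$ such that $|b|\geq c$ on $S$ for all $R\geq0$ and all $(a,b)\in\M(R)$.
\end{Prop}

\begin{proof}
Assume that $u_k\in\M(R_k)$ and $\inf|b_k|\to0$. At both ends $|b_k|$ tends to a fixed positive number. So for large $k$ the infimum is attained, and it is attained on $\p S$ because $b_k$ has no zeros. We assume that this happens on the lower boundary. The other case is treated in the same way after rotating the strip by $\pi$. After a translation the minimum is at $0$.

\smallskip\noindent
\emph{Step 1: rescaling.} Let $r_k\in(0,\frac12]$ be the largest radius such that $u_k$ has energy at most $\hbar/2$ on the half-disc of radius $r_k$ about $0$. Passing to a subsequence, we are in one of two cases.
\begin{enumerate}
\item[(a)] $\inf r_k>0$. We put $v_k:=u_k$ and $D:=S$.
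\item[(b)] $r_k\to0$. We put $v_k:=u_k(r_k\,\cdot)$ and let $D$ be the closed upper half-plane. Then $v_k$ has energy $\hbar/2$ on the unit half-disc.
\end{enumerate}
By (A1) we may assume that $v_k\to v$ away from a finite set $Z\subset\p D$. The choice of $r_k$ gives $0\notin Z$. The limiting function $\sigma$ is constant near each end, and it is constant in case (b).

\smallskip\noindent
\emph{Step 2: the normalized logarithm converges.} Lift $v_k$ to $(a_k,\beta_k)$ with $\Im\beta_k(0)\in[0,2\pi]$, and put
\[
h_k:=\beta_k-\Re\beta_k(0)\;.
\]
Then $\Re h_k\geq0$ and $h_k(0)$ is bounded. By \eqref{eqn:coord0}, \eqref{eqn:coord1} and the smoothness of $\Theta$ on $\Omega$, the tangential derivative of $\Im h_k$ is bounded in $C^\infty_{loc}(\p D\setminus Z)$.

Consider a small half-disc about a point of $\p D\setminus Z$. The Schwarz integral formula, applied to cut-off boundary values, provides $C^\infty$-bounded holomorphic functions $g_k$ for which $\Im(h_k-g_k)$ is constant on the diameter. Then $\Re(h_k-g_k)$ extends by reflection to a harmonic function on the full disc, and it is bounded below uniformly in $k$. Hence Harnack's inequality is available near every point of the connected set $D\setminus Z$.

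Starting at $0$, it shows that $h_k$ is bounded in $C^\infty_{loc}(D\setminus Z)$. A subsequence converges to a holomorphic function $h$ with
\begin{equation}\label{eqn:positive}
\Re h\geq0\;.
\end{equation}
The boundary coordinates $x_j$ converge on $\p D\setminus Z$ as well, and
\begin{equation}\label{eqn:Imh}
\Im h(s)=\Theta(x_1,x_3)\;,\qquad \Im h(s+i)=\Theta(x_2,x_4)-\phi\;,
\end{equation}
where the second equation concerns case (a) only.

Since $\Re\beta_k(0)\to-\infty$, we have $v=(a,0)$. So the holomorphic function $a$ has boundary values on the curves $\gamma_{\sigma(s)}$. By (A2) it extends continuously over $Z$ and over the ends of $D$. Let $d\geq0$ be its number of zeros, counted with multiplicity. All $\gamma_\sigma$ enclose $0$. By the argument principle, $d$ is therefore the degree of the loop in $\R/\Z$ traced by the curve parameter of $a|_{\p D}$.

\smallskip\noindent
\emph{Step 3: the jumps are positive.} Let $\zeta\in Z$ lie on the lower boundary, say. Take a small half-disc $B$ about $\zeta$ and let $d_j\geq0$, $j=1,3$, be the number of zeros of $z_j\circ v_k$ in $B$. For large $k$ the semicircle of $B$ is mapped to a short path near $v(\zeta)$. By the argument principle, $x_j$ increases by $d_j$ along the diameter. By Stokes' theorem, the energy of $v_k$ on $B$ is $\pi(m_1d_1+m_3d_3)$. Both statements hold up to errors which tend to zero if first $k\to\infty$ and then $B$ shrinks to $\zeta$.

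Thus the $d_j$ are bounded, and we may take them to be independent of $k$. We have $d_1+d_3\geq1$, since energy concentrates at $\zeta$. The limiting coordinates $(x_1,x_3)$ jump by $(d_1,d_3)$ at $\zeta$. By \eqref{eqn:Theta} and \eqref{eqn:Imh}, the function $\Im h$ jumps by $\pi(d_1+d_3)>0$ in the direction of the boundary orientation. The same holds on the upper boundary.

Away from $Z$ the differences $x_3-x_1$ and $x_4-x_2$ equal $0$ or $1$. So there $\Im h$ differs by a locally constant function from $\Theta(x,x)$, where $x$ is a continuous lift of the curve parameter of $a$. By \eqref{eqn:Theta} again, the total increase of $\Im h$ along the oriented boundary of $D$ is
\begin{equation}\label{eqn:kappa}
\kappa=2\pi d+\sum_{\zeta\in Z}(\text{jump at }\zeta)\geq0\;.
\end{equation}

\smallskip\noindent
\emph{Step 4: case (b) is impossible.} Here either $Z\neq\emptyset$, or $a$ has positive energy, which equals $\pi d$. Hence $\kappa>0$. For large $r$ the Cauchy--Riemann equations give
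\[
r\frac{d}{dr}\int_0^\pi\Re h(re^{i\vartheta})\,d\vartheta=\Im h(-r)-\Im h(r)\;,
\]
and the right-hand side tends to $-\kappa$ as $r\to\infty$. So the integral tends to $-\infty$, contrary to \eqref{eqn:positive}.

\smallskip\noindent
\emph{Step 5: case (a) is impossible.} For large $|s|$ we have
\[
\frac{d}{ds}\int_0^1\Re h(s+it)\,dt=\Im h(s+i)-\Im h(s)=:\Phi(s)\;.
\]
At either end the four coordinates $x_j$ converge, and their limits are congruent modulo $\Z$ because $a$ has a limit there. By \eqref{eqn:Theta} and \eqref{eqn:Imh}, the limits $\Phi(\pm\infty)$ exist and lie in $-\phi+\pi\Z$. In particular they are not zero. Now \eqref{eqn:positive} forces $\Phi(+\infty)>0>\Phi(-\infty)$. But $\Phi(-\infty)-\Phi(+\infty)=\kappa\geq0$ by \eqref{eqn:kappa}.
\end{proof}

\begin{Prop}\label{prop:compact}
Let $u_k\in\M(R_k)$ and $s_k\in\R$. Then a subsequence of $u_k(\cdot+s_k)$ converges in $C^\infty_{loc}(S)$ to a strip with $|b|\geq c$. For each $R$ the space $\M[0,R]$ is compact in the Sobolev topology with weight $e^{\delta|s|}$.
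\end{Prop}

\begin{proof}
By Proposition \ref{prop:min}, a bubble in (A1) satisfies $|b|\geq c$ on the closed disc. It therefore lifts to the cover, where $\lambda$ is exact along the boundary condition. Its area would be zero. So there are no bubbles, which is the first claim.

Now let $R_k\leq R$. If $|s_k|\to\infty$, then any limit of $u_k(\cdot+s_k)$ is a strip for $\gamma_0$. By \eqref{eqn:energy2} and Lemma \ref{lem:round} it has zero energy, so it is a constant map to $\I_0$. Hence, for large $|s|$, the slices $u_s$ are $C^1$-close to points of $\I_0$, uniformly on $\M[0,R]$. The uniform decay in (A3) turns $C^\infty_{loc}$-convergence into convergence in the weighted topology.
\end{proof}

\section{The evaluation map}\label{sec:ev}

We record the position of the first vertex at the point $0\in\p S$:
\[
\ev:\M[0,R]\to\R/\Z,\qquad \ev(r,u):=\gamma_{\sigma_r(0)}^{-1}\big(z_1(u(0))\big)\;.
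\]
By Lemmas \ref{lem:round} and \ref{lem:bounds} its restriction to $\M(0)=\I_0$ is a diffeomorphism.

\begin{Prop}\label{prop:onto}
For every $R\geq0$ the map $\ev:\M(R)\to\R/\Z$ is surjective.
\end{Prop}

\begin{proof}
Consider the pairs $(r,u)$, where $r\in[0,R]$ and $u:S\to\C\times\C^*$ is of class $W^{1,4}_{loc}$, satisfies the boundary conditions given by $\sigma_r$, and differs near each end from a point of $\I_0$ by an element of the weighted space $W^{1,4}_\delta$. They form a Banach manifold with boundary. Let $\B$ be the component containing $\{0\}\times\M(0)$. By (A3) the map
\[
G:=(\bar\p,\ev):\B\longrightarrow L^4_\delta(S,\C^2)\times\R/\Z
\]
is Fredholm.

We linearize at $r=0$ and a constant map $p\in\I_0$. The intersection is clean, so in suitable unitary coordinates
\[
T_pL_0=\R\oplus\R,\qquad T_pL_1=\R\oplus e^{i\vartheta}\R,\qquad 0<\vartheta<\pi\;.
\]
The operator $\bar\p$ splits accordingly. On the first summand the asymptotic values are free, and $\bar\p$ is onto with kernel the constants $T_p\I_0$. On the second summand it is invertible for small $\delta$. Hence $G|_{r=0}$ is a local diffeomorphism at each point of $\M(0)$, and $G$ has index one.

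Fix $x\in\R/\Z$. The set $G^{-1}(0,x)$ is compact by Proposition \ref{prop:compact}, and it has exactly one point with $r=0$. Suppose that it has no point with $r=R$. Fredholm maps are locally proper, so $G$ is proper on a closed neighborhood of this set. By the Sard--Smale theorem \cite{Sma} there are regular values arbitrarily close to $(0,x)$. Within that neighborhood, the preimage of such a value is a compact one-manifold with exactly one boundary point. This is impossible.
\end{proof}

\begin{Prop}\label{prop:strip}
Let $\gamma$ be a smooth Jordan curve and $x\in\R/\Z$. Then there is a strip $u=(a,b)$ for $\gamma$ with $\inf|b|>0$ and $z_1(u(0))=\gamma(x)$.
\end{Prop}

\begin{proof}
The statement is invariant under similarities, so we may normalize $\gamma$ as above. For each integer $n\geq1$, Proposition \ref{prop:onto} gives $u_n\in\M(n)$ with $z_1(u_n(0))=\gamma(x)$. We have $\sigma_n=1$ on $[1-n,n-1]$. By Proposition \ref{prop:compact} a subsequence of $(u_n)$ converges to a strip with the required properties.
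\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $\gamma$ be a Jordan curve of class $C^1$, and choose smooth Jordan curves $\gamma^k$ converging to $\gamma$ in $C^1$. The following lemma replaces elliptic estimates, which are not uniform along such a sequence.

\begin{Lemma}\label{lem:small}
Let $u_k$ be strips for $\gamma^k$ with $E(u_k)\to0$. Then $\sup_s|u_k(s+i)-u_k(s)|\to0$.
\end{Lemma}

\begin{proof}
The hypothesis is invariant under translating each $u_k$, so it suffices to treat $s=0$. Put $g_k:=z_1\circ u_k$. Its energy tends to zero. By Fubini's theorem there are rectangles
\[
P_k=[s_k^-,s_k^+]\times[0,t_k],\qquad \pm s_k^\pm\in[1,2],\quad t_k\in[\tfrac12,1],
\]
such that the left, upper and right sides of $P_k$ are mapped to a path whose length tends to zero. The ends of this path lie on $\gamma^k$. They are joined by an arc of $\gamma^k$ whose diameter tends to zero. Let $B_k$ be closed discs which contain the path and the arc, with radii tending to zero.

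The cycle $g_k(\p P_k)$ is the sum of a loop in $B_k$ and a loop in $\gamma^k$, say of degree $d_k$. So a point not in $B_k\cup\gamma^k$ has $d_k$ preimages in $P_k$ if it is enclosed by $\gamma^k$, and none otherwise. As the energy tends to zero, $d_k=0$ for large $k$. Then $g_k(P_k)\subset B_k\cup\gamma^k$, and the open mapping theorem gives $g_k(P_k)\subset B_k$.

The same applies to $z_3$, so $|u_k(i/2)-u_k(0)|\to0$. Using $z_2$, $z_4$ and the upper boundary we obtain $|u_k(i)-u_k(i/2)|\to0$.
\end{proof}

\begin{Thm}\label{thm:alternative}
Let $\gamma$ be a Jordan curve of class $C^1$ and let $Q$ be any cyclic quadrilateral. Then either $\A_\gamma$ takes at least two values on $\I(\gamma)$, or every point of $\gamma$ is the first vertex of an inscription.
\end{Thm}

\begin{proof}
Assume that $\A_\gamma$ takes at most one value on $\I(\gamma)$, and fix $x\in\R/\Z$. Proposition \ref{prop:strip} gives strips $u_k$ for $\gamma^k$ with $z_1(u_k(0))=\gamma^k(x)$. Let $p_k^\pm\in\I(\gamma^k)$ be as in Lemma \ref{lem:energy}. By Lemma \ref{lem:limit} we may assume that $p_k^\pm\to p^\pm\in\I(\gamma)$, and then
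\[
E(u_k)=\A_{\gamma^k}(p_k^+)-\A_{\gamma^k}(p_k^-)\longrightarrow\A_\gamma(p^+)-\A_\gamma(p^-)=0\;.
\]
By Lemma \ref{lem:small}, every limit point of a sequence $u_k(s_k)$ with $s_k\in\R$ lies in $L_0(\gamma)\cap L_1(\gamma)$. So the connected sets $u_k(\R)$ lie in arbitrarily small neighborhoods of this intersection when $k$ is large.

By \eqref{eqn:intersection} and Lemma \ref{lem:limit}, the intersection is the disjoint union of the compact sets $\gamma\times\{0\}$ and $\I(\gamma)$. The closure of $u_k(\R)$ contains $p_k^+$, which is close to $\I(\gamma)$. Hence all of $u_k(\R)$ is close to $\I(\gamma)$. A limit point of $u_k(0)$ is therefore an inscription, and its first vertex is $\gamma(x)$.
\end{proof}

Now let $Q$ be a cyclic quadrilateral which is not a square. In the first case of Theorem \ref{thm:alternative} there are two inscriptions of different action, and by Lemma \ref{lem:same} they define different inscribed copies. In the second case the inscribed copies cover $\gamma$, so there are infinitely many. In both cases $\nu(\gamma,Q)\geq2$. \qed

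\end{document}
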